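\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\ep}{\varepsilon}
\newcommand{\mcl}{\mathcal}
\newcommand{\wt}{\widetilde}
\newcommand{\sC}{\mathsf C}
\newcommand{\sN}{\mathsf N}
\newcommand{\sM}{\mathsf M}
\newcommand{\sn}{\mathsf n}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\rev}{\operatorname{rev}}

\title{Critical Liouville quantum gravity and two-valued sets\\ of the Gaussian free field}
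\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take a critical ($\gamma=2$) Liouville quantum gravity (LQG) disk and an independent zero-boundary Gaussian free field. We prove that every two-valued set $\A_{-a,b}$ and every first passage set of the field cuts the disk into critical LQG disks, which are conditionally independent given their boundary lengths and labels. For one pair $(a,b)$ the set is the CLE$_4$ carpet, and the statement is then a theorem of Ang and Gwynne. We also find the joint law of the lengths and labels. For the smallest two-valued sets they are the jumps of a Cauchy bridge, and in general they are obtained by iterating such bridges. Their intensity is an exit distribution of planar Brownian motion. Finally, we show that the conclusion fails for a conformally invariant thin local set with three values.
\end{abstract}

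\tableofcontents

\section{Introduction}\label{sec-intro}

For $\gamma\in(0,2]$, a $\gamma$-Liouville quantum gravity (LQG) surface is, informally, a planar domain with the metric tensor $e^{\gamma\Phi}(dx^2+dy^2)$, where $\Phi$ is a variant of the Gaussian free field (GFF). Since $\Phi$ is only a distribution, areas and boundary lengths are defined by regularization \cite{DS}. The critical value $\gamma=2$ requires a different normalization \cite{DRSV}.

Suitable LQG surfaces fall apart into independent pieces when they are cut along independent Schramm-Loewner evolution (SLE) curves with parameter $\kappa=\gamma^2$ \cite{She,DMS,AHS}. Miller, Sheffield and Werner \cite{MSW22} proved a statement of this kind for the conformal loop ensemble CLE$_\kappa$ with $\kappa\in(8/3,4)$: on an LQG disk, the loops enclose LQG disks which are conditionally independent given their boundary lengths.

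For $\gamma=2$, Holden and Powell \cite{HP} treated a single SLE$_4$ curve, and Aru, Holden, Powell and Sun \cite{AHPS} encoded the lengths seen in an exploration of CLE$_4$ by a Brownian half-plane excursion. Ang and Gwynne \cite[Theorem 1.1]{AG} proved that the loops of CLE$_4$ on a critical LQG disk enclose conditionally independent critical LQG disks. They also expressed the loop lengths through a $3/2$-stable process. Kammerer \cite{Kam} extended the independence to the other regions cut out by the uniform and SLE$_4^{\langle\mu\rangle}(-2)$ explorations of CLE$_4$.

The CLE$_4$ carpet is one member of a two-parameter family. Let $\Psi$ be a zero-boundary GFF on the unit disk $\D$, with covariance $-\log|z-w|+O(1)$. In this normalization the height gap across a level line, usually written $2\lambda$, equals $\pi$. For $a,b>0$, the \textbf{two-valued set} $\A_{-a,b}$ of Aru, Sep\'ulveda and Werner \cite{ASW} is the unique thin local set of $\Psi$, connected to the boundary, such that $\Psi$ has constant boundary value $-a$ or $b$ in each complementary component. This value is the \textbf{label} of the component. The set exists if and only if $a+b\geq\pi$, and $\A_{-\pi,\pi}$ is the CLE$_4$ carpet. Sending $b$ or $a$ to infinity gives the \textbf{first passage sets} $\A_{-a,\infty}$ and $\A_{-\infty,b}$ \cite{ALS1}. The geometry varies a great deal with the parameters. The components share boundary arcs when $a+b=\pi$, they touch when $a+b<2\pi$, and the labels of a two-valued set are independent given the set only for CLE$_4$ \cite{AS}.

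Call $(a,b)\in(0,\infty]^2$ \textbf{admissible} if $a+b\geq\pi$ and at least one of $a,b$ is finite. Our main result extends the theorem of Ang and Gwynne from $(\pi,\pi)$ to every admissible pair.

\begin{thm}\label{thm-main}
Let $(\D,\Phi)$ be a critical LQG disk with unit boundary length, independent of $\Psi$, and let $(a,b)$ be admissible. Almost surely, the components of $\D\setminus\A_{-a,b}$ can be listed as $\{U_j\}_{j\in\N}$ so that their LQG boundary lengths satisfy $\ell_1>\ell_2>\cdots$. Let $h_j$ be the label of $U_j$. Given $\{(\ell_j,h_j)\}_{j\in\N}$, the LQG surfaces $(U_j,\Phi|_{U_j})$ are conditionally independent critical LQG disks with boundary lengths $\ell_j$.
\end{thm}

To complete the description we need the law of the labeled lengths. By a Cauchy process we mean the L\'evy process $C$ with $\E[e^{ikC_t}]=e^{-t|k|}$.

\begin{thm}\label{thm-lengths}
In the setting of Theorem~\ref{thm-main}, the following hold.
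\begin{enumerate}[(i)]
\item Suppose $a+b=\pi$. Give $\ell_j$ the sign $+$ if $h_j=b$ and the sign $-$ if $h_j=-a$. The signed lengths have the law of the jumps of a Cauchy bridge from $0$ to $\cos b$ of duration $\sin b$, listed by decreasing absolute value.
\item For every admissible $(a,b)$, the collection $\{(\ell_j,h_j)\}_{j\in\N}$ has the law of the frozen particles in the following branching process, started from one particle $(1,0)$. A particle $(\ell,h)$ is frozen if $h\in\{-a,b\}$. Otherwise, let $[h'-\pi,h']$ be the subinterval of $[-a,b]$ of length $\pi$ whose midpoint is closest to $h$. Sample an independent Cauchy bridge from $0$ to $\ell\cos(h'-h)$ of duration $\ell\sin(h'-h)$. The particle has a child $(y,h')$ for each jump $y>0$ and a child $(|y|,h'-\pi)$ for each jump $y<0$.
\end{enumerate}
\end{thm}

For $a+b>\pi$ this description is recursive, but the intensity always has a closed form.

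\begin{thm}\label{thm-intensity}
Let $(B^1,B^2)$ be a planar Brownian motion started from the origin, and let $T$ be the exit time of $B^2$ from $(-a,b)$. In the setting of Theorem~\ref{thm-main}, for every measurable $F\geq0$,
\begin{equation}\label{eqn-intensity}
\E\Big[\sum_j\ell_j^2\,F(\log\ell_j,h_j)\Big]=\E\big[F(B^1_T,B^2_T)\big].
\end{equation}
In particular, if $a,b<\infty$ then
\[
\E\Big[\sum_{j:\,h_j=b}\ell_j^{2+p}\Big]=\frac{\sin(pa)}{\sin(p(a+b))}\qquad\text{for }0<|p|<\frac{\pi}{a+b},
\]
and if $b=\infty$ then the lengths have intensity $\frac{a}{\pi}\ell^{-3}(a^2+\log^2\ell)^{-1}\,d\ell$.
\end{thm}

Formula~\eqref{eqn-intensity} fits the picture from $c=1$ string theory in which the Liouville field and the matter field are the two coordinates of a planar target space; see \cite{Kle}. Processes of Cauchy type also appear in the explorations of CLE$_4$ \cite{AD,AHPS,Kam} and in Ang's work on random flat disks \cite{Ang}.

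One might hope that Theorem~\ref{thm-main} holds for every conformally invariant thin local set with constant boundary values in each component. This is false as soon as a third value is allowed.

\begin{thm}\label{thm-three}
There is a thin local set of $\Psi$ which is connected to $\partial\D$, is a conformally covariant function of $\Psi$, and has all its labels in $\{-\pi,\pi,2\pi\}$, and for which the conclusion of Theorem~\ref{thm-main} fails.
\end{thm}

As in \cite{HP,AHPS,AG,Kam}, we reach $\gamma=2$ as a limit of subcritical values, using the convergence of LQG disks proved in \cite{AHPS}. Our subcritical input is the welding theorem of Ang, Holden and Sun \cite{AHS}. We do not use the independence theorems of \cite{MSW22,AG,Kam}. The subcritical curves that we consider form a boundary conformal loop ensemble \cite{MSW17}. Liu, Sun, Yu and Zhuang \cite{LSYZ} proved a welding theorem for the loop of this ensemble around one marked point when $\gamma<2$, and their proof also passes through disks of weight $\gamma^2-2$. The use of ladder processes to relate SLE weights to asymmetric stable processes goes back to \cite{MSW21}.

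\begin{remark}
Many local sets with more than two values do satisfy the conclusion of Theorem~\ref{thm-main}. By Proposition~\ref{prop-explore}, one may iterate two-valued sets and first passage sets, and choose the parameters and the stopping rule from the lengths and labels seen so far. For example, the closed outermost clusters of the critical Brownian loop soup are obtained in law by drawing $\A_{-\pi,\infty}$ inside each CLE$_4$ loop \cite[Section 5]{ALS2}. So the holes of these clusters are conditionally independent critical LQG disks given their lengths.
\end{remark}

\section{Preliminaries}\label{sec-prelim}

\subsection{LQG disks}

Let $Q=2/\gamma+\gamma/2$. A $\gamma$-LQG surface is a pair $(U,\Phi)$, possibly with marked points or curves, modulo the relation $(U,\Phi)\sim(\wt U,\Phi\circ f+Q\log|f'|)$ for conformal maps $f:\wt U\to U$. Its area measure $\mu_\Phi$ is covariant under this relation. For $\gamma<2$ this holds simultaneously for all $f$ \cite{SW}. The boundary length of a simply connected surface is the total mass of the LQG boundary measure in an embedding into $\D$. To avoid exceptional embeddings, we use the value shared by Haar-almost all of them. Adding $\frac2\gamma\log x$ to the field multiplies lengths by $x$ and areas by $x^2$. We call this rescaling.

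We use the $\gamma$-LQG disk of \cite[Definition 2.3]{AG}. For $\gamma=2$ it is a field on an infinite horizontal strip, obtained as follows. Take a free-boundary GFF, replace its averages on vertical segments by $-\sqrt2$ times a two-sided three-dimensional Bessel process, and add the constant which makes the boundary length equal to one.

\begin{lem}\label{lem-disk}
Let $\ep=2(2-\gamma)$. There are embeddings $\Phi_\gamma$ into $(\D,-i,i)$ of the doubly marked $\gamma$-LQG disk of boundary length $\ep$, and an embedding $\Phi_2$ of the critical LQG disk of boundary length one, such that
\[
(\Phi_\gamma,\ep^{-1}\mu_{\Phi_\gamma})\to(\Phi_2,\mu_{\Phi_2})\quad\text{in law as }\gamma\uparrow2.
\]
The fields converge as distributions, and the measures converge weakly as finite measures on $\D$. The variable $\ep^{-1}\mu_{\Phi_\gamma}(\D)$ is inverse gamma with shape $4/\gamma^2$, and its scale converges to a positive constant. In particular, $1/\mu_{\Phi_2}(\D)$ is exponentially distributed.
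\end{lem}

This is \cite[Lemma 4.5]{AHPS}, in the form given in \cite[Lemma 3.3 and Remark 3.2]{AG}. The convergence there includes the boundary measure, so we can sample two boundary points from that measure and move them to $\pm i$.

\subsection{Conformal welding for $\gamma<2$}

Let $\gamma\in(\sqrt2,2)$. For $w>0$, let $\mcl M(w)$ be the infinite measure on doubly marked quantum disks of weight $w$. Let $\mcl M(w;\ell,r)$ be its disintegration over the left and right boundary lengths. The following facts are from \cite[Section 2]{AHS}, and (W4) is \cite[Theorem 2.2]{AHS}.
\begin{enumerate}[(W1)]
\item For $w\in(\gamma^2/2,\gamma^2)$, the measure $\mcl M(w)$ is invariant under exchanging the marked points, and rescaling multiplies it by a constant. The law of the left boundary length is a constant times $\ell^{-2w/\gamma^2}d\ell$.
\item For $w<\gamma^2/2$, a sample from $\mcl M(w)$ is a chain of beads. Up to a constant factor, it is obtained by sampling $t$ from Lebesgue measure on $(0,\infty)$ and concatenating the points of a Poisson process of intensity $\mathrm{Leb}_{[0,t]}\times\mcl M(\gamma^2-w)$. Boundary lengths add over the beads.
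\item The mass of $\mcl M(2;\ell,r)$ is a constant times $(\ell+r)^{-1-4/\gamma^2}$. After normalizing and forgetting the marked points, it is the law of the $\gamma$-LQG disk of boundary length $\ell+r$. Conditioning $\mcl M(2)$ on the total boundary length gives the doubly marked $\gamma$-LQG disk.
\item Cut a sample from $\mcl M(w_1+w_2;\ell,r)$ by an independent SLE$_{\gamma^2}(w_1-2;w_2-2)$ between its marked points, using one curve in each bead if it is a chain. The surfaces on the two sides have joint law $c\int_0^\infty\mcl M(w_1;\ell,x)\times\mcl M(w_2;x,r)\,dx$, where $c\in(0,\infty)$ depends only on $\gamma,w_1,w_2$.
\end{enumerate}

\subsection{Two-valued sets}\label{sec-tvs}

For finite admissible pairs we use the following facts from \cite{ASW}; see also \cite[Section 3]{AS}.
\begin{enumerate}[(T1)]
\item The set $\A_{-a,b}$ and its labels are conformally covariant functions of $\Psi$. Given them, the fields $\Psi|_{U_j}-h_j$ are independent zero-boundary GFFs. A fixed point of $\D$ is a.s.\ not in $\A_{-a,b}$, and its label has mean zero. On compact subsets of $\D$, the set has Minkowski dimension less than $2$.
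\item Let $a'\leq a$ and $b'\leq b$. Then $\A_{-a,b}$ is obtained from $\A_{-a',b'}$ by adding, in each component $U$ with label $h\in(-a,b)$, the set $\A_{-a-h,b-h}$ of the field $\Psi|_U-h$. This follows from the uniqueness of two-valued sets.
\end{enumerate}
The first passage set $\A_{-a,\infty}$ is the closure of $\bigcup_b\A_{-a,b}$ \cite{ALS1}. By (T1) and (T2), its complementary components are exactly the components with label $-a$ of the sets $\A_{-a,b}$. In these components, $\Psi+a$ again restricts to conditionally independent zero-boundary GFFs. The case $a=\infty$ is symmetric.

When $a+b=\pi$, the two-valued set is built from chordal curves. We state the construction for a range of $\gamma$.

\begin{defn}\label{def-faces}
Fix $a,b>0$ with $a+b=\pi$. For $\gamma\in(\sqrt2,2]$, put
\[
\kappa=\gamma^2,\qquad w_+=(\kappa-2)a/\pi,\qquad w_-=(\kappa-2)b/\pi.
\]
In a simply connected domain with two marked boundary points, draw an SLE$_\kappa(w_--2;w_+-2)$ between them. It hits both sides of the boundary. Its complementary components are called \textbf{pockets}. They have sign $+$ on its right and sign $-$ on its left. The boundary of a pocket consists of an \textbf{inner arc} on the curve and an \textbf{outer arc} on the boundary of the domain.

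In each pocket, draw a conditionally independent curve between the endpoints of the inner arc, in the direction opposite to the previous curve. Use SLE$_\kappa(w_--2;0)$ in a $+$ pocket and SLE$_\kappa(0;w_+-2)$ in a $-$ pocket, so that the weight $0$ is on the side of the inner arc. The region between the inner arc and the new curve is the \textbf{face} of the pocket, and it has the sign of the pocket. The other components are pockets of the opposite sign, called its \textbf{children}. Iterate, and let $\Gamma_\gamma$ be the resulting collection of curves.
\end{defn}

For $\gamma=2$ these curves are level lines of $\Psi$ with boundary values $-a$ on the left and $b$ on the right, and Definition~\ref{def-faces} is the construction of $\A_{-a,b}$ in \cite[Section 3.2.1]{AS}. Thus the faces of $\Gamma_2$ with signs $+$ and $-$ are the components of $\D\setminus\A_{-a,b}$ with labels $b$ and $-a$.

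\section{Proof of the main results}

\subsection{Outline of the proof}

Most of the work concerns the case $a+b=\pi$, which we assume until the end of Section~\ref{sec-limit}.

In Section~\ref{sec-sub} we take $\gamma<2$. The welding identities for the two kinds of pockets have the same form as Vigon's equations \cite{Vig} for the two ladder processes of a L\'evy process. This lets us realize the signed lengths of the faces as some of the jumps of a $4/\gamma^2$-stable bridge. We do not claim that every jump is used when $\gamma<2$.

In Section~\ref{sec-sle} we show that the faces converge as $\gamma\uparrow2$. In Section~\ref{sec-limit} we deduce that the components of $\D\setminus\A_{-a,b}$ are some of the members of a family of independent critical disks, indexed by the jumps of a Cauchy bridge. The total area of this family has the same law as the area of the original disk, so no member is left over.

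Section~\ref{sec-iterate} treats all admissible pairs by iteration, and Section~\ref{sec-three} proves Theorem~\ref{thm-three}.

\subsection{Subcritical faces and stable bridges}\label{sec-sub}

Fix $\gamma\in(\sqrt2,2)$ and set
\[
\theta=4/\gamma^2\in(1,2),\qquad \alpha_\pm=1-2w_\pm/\gamma^2\in(0,1),\qquad \psi(k)=(-ik)^{\alpha_+}(ik)^{\alpha_-}.
\]
Then $\alpha_++\alpha_-=\theta$. Let $X$ be the strictly $\theta$-stable process with $\E[e^{ikX_t}]=e^{-t\psi(k)}$. By Zolotarev's formula, $\PP[\pm X_1>0]=\alpha_\pm/\theta$. We refer to \cite[Chapters VI and VIII]{Ber} for fluctuation theory and stable bridges. The goal of this subsection is the following coupling.

\begin{prop}\label{prop-sub}
One can define on one probability space
\begin{itemize}
\item a doubly marked $\gamma$-LQG disk of unit boundary length, with an independent copy of $\Gamma_\gamma$;
\item a bridge of $X$ from $0$ to $0$ of duration one, with jumps $\{Y^j_\gamma\}_{j\in\N}$ listed by decreasing absolute value;
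\item i.i.d.\ $\gamma$-LQG disks $\{\mcl D^j_\gamma\}_{j\in\N}$ of unit boundary length, independent of the bridge;
\item a random variable $\Lambda_\gamma>0$;
\end{itemize}
together with an injection from the faces of $\Gamma_\gamma$ into $\N$, such that the following holds. The face with index $j$ has the sign of $Y_\gamma^j$, and as an LQG surface it is $\mcl D^j_\gamma$ rescaled to boundary length $|Y^j_\gamma|/\Lambda_\gamma$. Moreover, $\Lambda_\gamma\to1$ in probability as $\gamma\uparrow2$.
\end{prop}

Regard a sample from $\mcl M(\gamma^2-w_\pm)$ as a pocket of sign $\pm$, and decorate it by the curves of Definition~\ref{def-faces}. Write $r$ and $L$ for the lengths of its inner and outer arcs. By (W1), there is a multiple $\sN_\pm$ of this measure such that
\[
R_\pm(s,u):=\sN_\pm[1-e^{-sL-ur}],\qquad s\geq0,\ \re u\geq0,
\]
satisfies $R_\pm(0,u)=u^{\alpha_\pm}$ and $R_\pm(s,0)=s^{\alpha_\pm}$. Let $\sC_\pm$ be the law of a Poisson process of intensity $\mathrm{Leb}_{[0,t]}\times\sN_\pm$, integrated over $t>0$. We call a sample from $\sC_\pm$ a chain, and write $\ell$ and $L$ for its total inner and outer lengths. Then $\sC_\pm[e^{-sL-u\ell}]=1/R_\pm(s,u)$.

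Since $\gamma^2-w_\pm=2+w_\mp$, facts (W2)--(W4) give constants $c_\pm\in(0,\infty)$ with the following property. Under $\sN_\pm$, the joint law of $r$ and the chain $\omega$ of children is
\begin{equation}\label{eqn-rec}
c_\pm\,(r+\ell(\omega))^{-1-\theta}\,dr\,\sC_\mp(d\omega).
\end{equation}
Given $(r,\omega)$, the face is a $\gamma$-LQG disk of boundary length $r+\ell(\omega)$. The outer length of the pocket is $L(\omega)$.

\begin{lem}\label{lem-wh}
The L\'evy measure of $X$ has density $c_\pm|y|^{-1-\theta}$ on $\{\pm y>0\}$, and
\begin{equation}\label{eqn-wh}
R_+(s,-ik)R_-(s,ik)=s^\theta+\psi(k),\qquad s>0,\ k\in\R.
\end{equation}
\end{lem}

\begin{proof}
Fix $s>0$. Let $m_\pm(dr)=\sN_\pm[e^{-sL};\,r\in dr]$ and $V_\pm(d\ell)=\sC_\pm[e^{-sL};\,\ell\in d\ell]$. The measures $V_\pm$ are finite, and by~\eqref{eqn-rec} the density of $m_\pm$ is $\int c_\pm(r+\ell)^{-1-\theta}V_\mp(d\ell)$. For smooth bounded functions $\phi$ with bounded derivatives, put
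\[
D_\pm\phi(x)=s^{\alpha_\pm}\phi(x)+\int(\phi(x)-\phi(x\pm r))\,m_\pm(dr).
\]
The operator $D_\pm$ is the Fourier multiplier with symbol $R_\pm(s,\mp ik)$. So on test functions $D_+$ and $D_-$ commute, and $\int D_-\phi(y-\ell)V_-(d\ell)=\phi(y)$.

Let $\phi\in C_c^\infty((0,\infty))$. Then $D_-\phi$ is bounded and vanishes on $(-\infty,\delta]$ for some $\delta>0$. By Fubini's theorem and the substitution $y=r+\ell$,
\[
D_+D_-\phi(0)=-\int D_-\phi\,dm_+
=-\int_0^\infty\frac{c_+}{y^{1+\theta}}\int D_-\phi(y-\ell)\,V_-(d\ell)\,dy
=-\int_0^\infty\frac{c_+\phi(y)}{y^{1+\theta}}\,dy.
\]
The symmetric identity holds on $(-\infty,0)$. Let $\psi_0$ be the characteristic exponent of the strictly $\theta$-stable process with L\'evy density $c_\pm|y|^{-1-\theta}$. We have shown that the tempered distributions with symbols $R_+(s,-ik)R_-(s,ik)$ and $\psi_0(k)$ agree away from the origin. Hence $R_+(s,-ik)R_-(s,ik)=\psi_0(k)+P(k)$ for a polynomial $P$.

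On the other hand, $|R_\pm(s,u)-u^{\alpha_\pm}|\leq\sN_\pm[1-e^{-sL}]=s^{\alpha_\pm}$. As $\alpha_\pm<1$, this gives
\[
\psi_0(k)+P(k)=\psi(k)+o(|k|)\qquad\text{as }|k|\to\infty.
\]
Both $\psi$ and $\psi_0$ are positively homogeneous of degree $\theta\in(1,2)$. It follows in turn that $P$ has degree at most one, that $\psi_0=\psi$, and that $P$ is constant. Taking $k=0$ gives $P=s^\theta$.
\end{proof}

Let $\sn_+$ and $\sn_-$ be the excursion measures of $X$ away from its running supremum and its running infimum. We record an excursion as a path started from $0$, including its final jump. Write $\zeta$ for its duration and $\pm r$ for its final value. Let $K_\pm(q,u)$ be the Laplace exponents of the two ladder (time, height) processes. We normalize the local times by $K_\pm(1,0)=1$, so that $K_\pm(q,0)=q^{\alpha_\pm/\theta}$.

The Wiener--Hopf factorization reads $K_+(q,-ik)K_-(q,ik)=q+\psi(k)$. By~\eqref{eqn-wh}, the function $R_+(s,u)/K_+(s^\theta,u)$ on $\{\re u\geq0\}$ and the function $K_-(s^\theta,-u)/R_-(s,-u)$ on $\{\re u\leq0\}$ agree on the imaginary axis. Together they form an entire function with no zeros and at most linear growth. This function is constant, and it equals $1$ at $u=0$. Therefore $K_\pm(s^\theta,u)=R_\pm(s,u)$. In particular, the ladder processes have no drift, and
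\begin{equation}\label{eqn-ladder}
\sn_\pm[1-e^{-s^\theta\zeta-ur}]=\sN_\pm[1-e^{-sL-ur}].
\end{equation}

We now give pockets a duration too. Along the outer boundary, parametrized by LQG length, run an independent subordinator with Laplace exponent $q^{1/\theta}$. The duration $\zeta$ of a pocket is the increment over its outer arc. The outer arcs of its children cover this arc up to a null set, so $\zeta$ is a.s.\ the sum of their durations. By~\eqref{eqn-ladder},
\begin{equation}\label{eqn-base}
(r,\zeta)\text{ has the same law under $\sN_\pm$ and under $\sn_\pm$.}
\end{equation}
In particular $r>0$ under $\sn_\pm$, so excursions end with a jump.

Let $\wt\sC_\pm$ be the chain measure built from $\sn_\pm$. We identify a chain with the concatenation of its excursions. Let $\wt\sC_\pm(\ell)$ be the disintegration over the sum $\ell$ of the values of $r$. By scaling, we can take it to be $\ell^{\alpha_\pm-1}/\Gamma(\alpha_\pm)$ times the law of a fixed random chain, rescaled by $\ell$ in space and $\ell^\theta$ in time. The reversal of a path $\omega$ of duration $T$ is $\rev\omega(t)=\omega(T)-\omega((T-t)-)$. It has the same jumps as $\omega$. We write $\otimes$ for the product measure followed by concatenation. Finally, let $p_T$ be the density of $X_T$, and let $P^x_T$ be the law of the bridge from $0$ to $x$ of duration $T$.

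\begin{lem}\label{lem-path}
Under $\sn_\pm$, remove the final jump of the excursion and let $\omega$ be the reversal of what remains. Then $(r,\omega)$ has law $c_\pm(r+\ell(\omega))^{-1-\theta}\,dr\,\wt\sC_\mp(d\omega)$, and the removed jump is $\pm(r+\ell(\omega))$. Moreover,
\begin{equation}\label{eqn-bridge}
\int_0^\infty p_T(0)P_T^0\,dT=\int_0^\infty\wt\sC_+(\ell)\otimes\rev\wt\sC_-(\ell)\,d\ell.
\end{equation}
\end{lem}

\begin{proof}
Let $P_T$ be the law of $X|_{[0,T]}$. Let $\sM_\pm$ be the $\sn_\pm$-law of the excursion up to time $t$ on the event $\{t<\zeta\}$, integrated over $t>0$. Splitting a path at its maximum or at its minimum, and using the compensation formula for excursions, gives
\[
\int_0^\infty P_T\,dT=\wt\sC_+\otimes\sM_+=\wt\sC_-\otimes\sM_-.
\]
Reversal preserves the left side, and it turns the part after the maximum into the part before the minimum. So $\rev\sM_\pm$ is a multiple of $\wt\sC_\mp$. Both measures give the function $e^{-\text{duration}}$ the integral $1$, so they are equal. By the compensation formula for jumps, $\sn_\pm$ is obtained from $\sM_\pm$ by appending a jump across zero, sampled from the L\'evy measure. Together with Lemma~\ref{lem-wh}, this proves the first assertion.

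Disintegrating $\int P_T\,dT=\wt\sC_+\otimes\rev\wt\sC_-$ over the endpoint gives, for almost every $x>0$,
\[
\int_0^\infty p_T(x)P_T^x\,dT=\int_0^\infty\wt\sC_+(\ell+x)\otimes\rev\wt\sC_-(\ell)\,d\ell.
\]
Weight both sides by $e^{-\text{duration}}$ and let $x\downarrow0$. The left side converges weakly, because bridges depend continuously on $x$ and $p_T(x)=O(T^{-1/\theta})$ uniformly in $x$. On the right, the integrand converges weakly for each $\ell$. Its weighted mass increases as $x\downarrow0$, since $\alpha_+<1$, and the integral of this mass stays bounded. Dominated convergence gives~\eqref{eqn-bridge}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-sub}]
\emph{Step 1: matching the trees.} The tree of a pocket is the genealogical tree of its descendants, with each vertex marked by its sign and its pair $(r,\zeta)$. Define the tree of an excursion in the same way, taking its children to be the excursions of the chain $\omega$ in Lemma~\ref{lem-path}.

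We claim that the tree has the same law under $\sN_\pm$ and $\sn_\pm$. For trees truncated at depth $0$ this is~\eqref{eqn-base}. If it holds at depth $n$, then the chains of truncated trees have the same law under $\sC_\mp$ and $\wt\sC_\mp$. Then~\eqref{eqn-rec} and Lemma~\ref{lem-path} give the claim at depth $n+1$.

At a vertex of sign $\pm$, the quantity $\pm(r+\ell)$ is determined by the tree. For a pocket it is the signed length of the face. For an excursion it is the removed jump, and different vertices correspond to different jumps. Applying the sentence after~\eqref{eqn-rec} one generation at a time shows that, given the tree, the faces are independent $\gamma$-LQG disks with these lengths.

\emph{Step 2: the coupling.} Sample a surface from $\mcl M(\gamma^2-2)$. By (W2), its beads are sampled from $\mcl M(2)$. Draw an independent copy of $\Gamma_\gamma$ in each bead. Since $w_++w_-=\gamma^2-2$, fact (W4) shows that the two chains of first-generation pockets have joint law proportional to $\int\sC_+(\ell)\times\sC_-(\ell)\,d\ell$. By Step 1 and~\eqref{eqn-bridge}, their trees have the same law, up to a constant factor, as the trees of a path sampled from $\int p_T(0)P^0_T\,dT$. Here $T$ corresponds to the sum of the durations of the first-generation pockets.

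Condition both measures on $T\in[1,2]$, an event of finite positive mass. Couple the two samples so that their trees agree and so that they are conditionally independent given the trees. Rescale the bridge to duration one, and multiply all LQG lengths by $T^{-1/\theta}$. Each face now corresponds to its own jump $Y_\gamma^j$. Let $\mcl D_\gamma^j$ be that face rescaled to unit length. For the remaining jumps, sample $\mcl D^j_\gamma$ independently. Given the bridge, the $\mcl D^j_\gamma$ are i.i.d.\ $\gamma$-LQG disks.

Let $\Lambda_\gamma$ be the boundary length of the longest bead. The decorated disk in the statement is this bead, rescaled to unit length. To see that it has the right law, let $\Lambda$ be the total boundary length before any rescaling, and write $T=\Lambda^\theta\sigma$. Before conditioning, the joint law of $\Lambda$, $\sigma$ and the decorated chain rescaled to total length one is a product measure. The conditioning involves only $(\Lambda,\sigma)$. So the rescaled chain keeps its law, and by (W3) its beads are doubly marked LQG disks given their lengths.

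\emph{Step 3: $\Lambda_\gamma\to1$.} By (W3), the total length of a bead has intensity proportional to $x^{-\theta}dx$. Hence the law of $\Lambda$ is proportional to $\Lambda^{\theta-2}d\Lambda$. By the Palm formula, the parts of the chain before and after a chosen bead are two independent chains. So the fraction of the total length carried by a length-biased bead has density proportional to $x^{1-\theta}(1-x)^{2\theta-3}$ on $(0,1)$. This fraction tends to $1$ in probability as $\theta\downarrow1$, and so does that of the longest bead.

After rescaling, the total length is $\sigma^{-1/\theta}$. Before conditioning, $\sigma$ is a positive $1/\theta$-stable variable, with $\E[\sigma^{-p}]=\Gamma(1+p\theta)/\Gamma(1+p)$. The conditioning weights its law by $\sigma^{-(\theta-1)/\theta}$. Thus the first two moments of $\sigma^{-1}$ under the weighted law tend to $1$, and $\sigma\to1$ in probability.
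\end{proof}

\subsection{Convergence of the faces}\label{sec-sle}

We start with one SLE$_\kappa(\rho_L;\rho_R)$ curve from $0$ to $\infty$ in $\HH$, where $\kappa\leq4$ and $\rho_L,\rho_R\in(-2,0]$. Such curves are continuous, simple and transient, and they a.s.\ miss any fixed point of $\HH$ \cite{MS,WW}. For $z$ off the curve, let $U(z)$ be its complementary component. Let $\varphi_z:\HH\to U(z)$ be the conformal map which sends $0$ and $\infty$ to the first and last points of $\partial U(z)$ on the curve and satisfies $|\varphi_z^{-1}(z)|=1$.

\begin{lem}\label{lem-one-curve}
Let $\gamma_n\uparrow2$. Consider one of the three types of curve in Definition~\ref{def-faces}, with parameters $\gamma_n$ and with parameter $2$. These curves can be coupled so that the following holds for all fixed $z,z'\in\HH$. We have $\varphi^n_z\to\varphi_z$ locally uniformly, in probability. With probability tending to one, $z$ is on the same side of both curves, and $U(z)\neq U(z')$ implies $U^n(z)\neq U^n(z')$.
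\end{lem}

\begin{proof}
\emph{Step 1: driving functions.} Let $g_t$ be the Loewner maps, $W$ the driving function, and $V^L\leq W\leq V^R$ the force point processes. Put $\Delta^L=W-V^L$, $\Delta^R=V^R-W$ and $D=\Delta^L+\Delta^R$. In the time $v=\frac12\log D_t\in\R$, It\^o's formula shows that $Z=\Delta^L/D$ solves
\[
dZ=\sqrt{\kappa Z(1-Z)}\,dB_v+\big[(\rho_L+2)(1-Z)-(\rho_R+2)Z\big]dv.
\]
By scale invariance, $Z$ is the stationary version of this Wright--Fisher diffusion. Its law depends continuously on the parameters. We recover the driving processes from
\[
t=\int_{-\infty}^ve^{4v'}Z(1-Z)\,dv',\qquad V^R=2\int_{-\infty}^ve^{2v'}Z\,dv',\qquad V^L=V^R-e^{2v},\qquad W=V^L+e^{2v}Z.
\]
So we can couple the curves so that $(W,V^L,V^R)$ converges a.s., locally uniformly in $t$.

\emph{Step 2: closing a component.} Let $\tau_z\in(0,\infty]$ be the swallowing time of $z$. For $t<\tau_z$, put
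\[
F_t(x)=\frac{g_t(x)-V_t^R}{|g_t(z)-V^R_t|},\qquad r_t=\frac{|g_t(z)-V^R_t|}{\Delta_t^R},
\qquad\text{so that}\quad g_t(x)-W_t=\Delta^R_t(1+r_tF_t(x)).
\]
Suppose that $z$ is to the right of the curve, and let $t\uparrow\tau_z$. Seen from $g_t(x)$ with $x\in U(z)$, the harmonic measures of $(W_t,V_t^R)$ and $(V_t^R,\infty)$ converge to those of the two boundary arcs of $U(z)$ seen from $x$. The harmonic measure of $(-\infty,W_t)$ tends to $0$. Consequently
\begin{equation}\label{eqn-close}
r_t\to0\quad\text{and}\quad F_t^{-1}\to\varphi_z\text{ locally uniformly}.
\end{equation}
If $\rho_R<0$, then for our curves also $\tau_z<\infty$ and $\Delta_t^R\to0$.

\emph{Step 3: a uniform estimate.} We work with the $n$th curve and omit $n$. Let $\delta>0$ be small. Let $\sigma$ be the first time $t<\tau_z$ at which $r_t\leq\delta$ and, if $\rho_R<0$, also $\Delta^R_t\leq\delta\min(1,D_t)$. From $\sigma$ until the next zero of $\Delta^R$, use the time $du=(\Delta^R)^{-2}dt$. For a Brownian motion $B$,
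\begin{align}
\partial_u\log(g_t(x)-V^R_t)&=-\frac{2}{1+r_tF_t(x)},\label{eqn-flow}\\
d\log\Delta^R&=\Big(2+\rho_R-\frac\kappa2+|\rho_L|\frac{\Delta^R}{\Delta^L}\Big)du-\sqrt\kappa\,dB_u.\notag
\end{align}
There is a constant $c>0$ with the following properties for all large $n$. The drift of $\log r$ is at most $-c$ while $r$ is small, since $\kappa\leq4$ and $\rho_R$ stays away from $-2$. If $\rho_R<0$, the drift of $\log\Delta^R$ is at most $-c$ while $\Delta^R/D$ is small.

Outside an event of probability at most $2\delta^{c/8}$, we have $\sqrt\kappa|B_u|\leq cu/2+\frac12\log\delta^{-1}$ for all $u$. Assume that this holds and that $\sigma<\infty$. Since $D$ is increasing, a continuity argument gives, up to the next zero of $\Delta^R$,
\[
r\leq\sqrt\delta\,e^{-cu/2},\qquad\text{and if $\rho_R<0$,}\quad\Delta^R\leq\sqrt\delta\min(1,D_\sigma)\,e^{-cu/2}.
\]
So this zero occurs exactly at $\tau_z$, and $\tau_z=\infty$ if there is no such zero. The point $z$ is to the right of the curve, since for a point on the left the harmonic measure of $(-\infty,W_t)$ tends to one. If $\rho_R<0$, then $\tau_z-\sigma=\int(\Delta^R)^2du\leq\delta/c$.

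Fix $K>1$ and take $K\sqrt\delta$ small. By~\eqref{eqn-flow}, $|\partial_u\log F_t(x)|=O(Kr_t)$ while $|F_t(x)|\leq2K$. Hence, for every $t\in[\sigma,\tau_z)$, no point of the connected set $F_t^{-1}(\HH\cap B_K(0))$ is swallowed before $\tau_z$. This set therefore lies in $U(z)$, and by~\eqref{eqn-close},
\begin{equation}\label{eqn-near-id}
|\varphi_z^{-1}\circ F_t^{-1}(x)-x|=O(K^2\sqrt\delta),\qquad x\in\HH\cap B_K(0).
\end{equation}

\emph{Step 4: conclusion.} By symmetry, suppose that $z$ is to the right of the limiting curve. By Step 2, we can choose $t<\tau_z$ such that the inequalities defining $\sigma$ hold strictly for the limiting curve and $F_t^{-1}$ is as close to $\varphi_z$ as we like. By Step 1, $\sigma^n\leq t<\tau^n_z$ for large $n$, and $(F^n_t)^{-1}\to F_t^{-1}$ locally uniformly. Apply Step 3 to the $n$th curve, invert the map in~\eqref{eqn-near-id} by Rouch\'e's theorem, and let $\delta\to0$. This gives the convergence of $\varphi_z^n$ and the statement about sides.

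If $\rho_R<0$, Step 3 also gives $\tau^n_z\leq t+\delta/c$ with high probability. Since $\liminf\tau_z^n\geq\tau_z$ by Step 1, we get $\tau_z^n\to\tau_z$ in probability. Two points on the same side of the curve lie in the same component exactly when they have the same swallowing time. This proves the last assertion.
\end{proof}

For a point $z\in\D$ lying in a face of $\Gamma_\gamma$, let $U_\gamma(z)$ be that face. Let $f_{\gamma,z}:\D\to U_\gamma(z)$ be the conformal map with $f_{\gamma,z}(0)=z$ and $f_{\gamma,z}'(0)>0$.

\begin{lem}\label{lem-faces}
There is a sequence $\gamma\uparrow2$ and a coupling of the $\Gamma_\gamma$ with $\Gamma_2$ in $(\D,-i,i)$ such that the following holds a.s.\ for all rational $z,z'\in\D$. Eventually $z$ lies in a face of $\Gamma_\gamma$ with the same sign as $U_2(z)$, and $f_{\gamma,z}\to f_{2,z}$ locally uniformly. If $U_2(z)\neq U_2(z')$, then eventually $U_\gamma(z)\neq U_\gamma(z')$.
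\end{lem}

\begin{proof}
Pass to a subsequence along which the conclusions of Lemma~\ref{lem-one-curve} hold a.s., for all rational points and all three types of curve. Enumerate the rational points of $\HH$, and name each complementary component of a curve by the first rational point $q$ that it contains. A component of the limiting curve and its approximation eventually have the same name.

Take an independent copy of the couplings for each finite word of rational points. To draw the curve in a pocket, use the copy indexed by the names along its ancestral line. Transport it by the composition of the maps $x\mapsto\varphi_q(-1/x)$ along this line, followed by a fixed map $(\HH,0,\infty)\to(\D,-i,i)$. For each $\gamma$, this produces a sample of $\Gamma_\gamma$.

By induction on the generation, each pocket or face of $\Gamma_2$ is the Carath\'eodory limit of pockets or faces of $\Gamma_\gamma$ with the same sign, and distinct ones eventually have distinct approximations. Every rational point of $\D$ lies in a face of $\Gamma_2$, and the lemma follows.
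\end{proof}

\subsection{The case $a+b=\pi$}\label{sec-limit}

Let $\{Y^j\}_{j\in\N}$ be the jumps of the Cauchy bridge in Theorem~\ref{thm-lengths}(i).

\begin{lem}\label{lem-jumps}
As $\gamma\uparrow2$, we have $\{Y^j_\gamma\}_{j\in\N}\to\{Y^j\}_{j\in\N}$ in law, and the variables $S_\gamma=\sum_j|Y_\gamma^j|^{4/3}$ are tight.
\end{lem}

\begin{proof}
We have $\alpha_+\to b/\pi$ and $\alpha_-\to a/\pi$, so $\psi(k)\to|k|\sin b+ik\cos b$. Thus $X$ converges in law to $t\mapsto C_{t\sin b}-t\cos b$, and the constants $c_\pm$ stay bounded. By Fourier inversion, the densities $p_t$ converge uniformly for each $t>0$.

On $[0,s]$ with $s<1$, the bridge has density $p_{1-s}(-X_s)/p_1(0)$ with respect to $X$. The same holds for its reversal. Hence the bridges converge in the Skorokhod topology, and so do their ordered jumps. The limit is a bridge of $C_{t\sin b}-t\cos b$ from $0$ to $0$ of duration one, whose jumps have the law of $\{Y^j\}$.

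For $\theta<4/3$, the sum of $|y|^{4/3}$ over the jumps $y$ of $X|_{[0,1]}$ with $|y|\leq1$ has mean $(c_++c_-)/(4/3-\theta)$. The bounded densities above transfer this bound to the two halves of the bridge, which gives tightness.
\end{proof}

The next identity comes from Spitzer's representation of the Cauchy process \cite{Spi}.

\begin{lem}\label{lem-area}
If $E,E_1,E_2,\dots$ are i.i.d.\ exponential variables, independent of the bridge, then $\sum_j(Y^j)^2/E_j$ has the same law as $1/E$.
\end{lem}

\begin{proof}
We may assume that the mean is one. For a planar Brownian motion $(B^1,B^2)$, let $T_t$ be the hitting time of $t$ by $B^2$, and let $C_t=B^1_{T_t}$. Then $(T_t,C_t)$ is a L\'evy process whose density at $(u,x)$ is
\[
\frac{t}{2\pi u^2}\,e^{-(t^2+x^2)/2u}.
\]
Its L\'evy measure is $\frac1{2\pi}u^{-2}e^{-y^2/2u}\,du\,dy$, the process $C$ is a Cauchy process, and $T$ has no drift. So given $C$, the variable $T_t$ is the sum of $y^2/(2E_y)$ over the jumps $y$ up to time $t$, with i.i.d.\ exponential variables $E_y$.

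Fix $m>0$. Let $k_t$ be the density of $C_t$, and let $g_t$ be the density of $\E[e^{-mT_t};C_t\in\cdot\,]$. Under the bridge from $0$ to $x$ of duration $t$, the mean of $e^{-mT_s}$ for $s<t$ is $(g_s*k_{t-s})(x)/k_t(x)$. As $s\uparrow t$, this tends to $g_t(x)/k_t(x)$, which by the displayed density equals $\E[e^{-m(t^2+x^2)/(2E)}]$. Take $t=\sin b$ and $x=\cos b$.
\end{proof}

\begin{prop}\label{prop-ale}
If $a+b=\pi$, then Theorems~\ref{thm-main} and~\ref{thm-lengths}(i) hold.
\end{prop}

\begin{proof}
Let $\gamma\uparrow2$ along the sequence of Lemma~\ref{lem-faces}, and use the coupling of Proposition~\ref{prop-sub} with all lengths multiplied by $\ep$. Embed the decorated disk and the disks $\mcl D_\gamma^j$ as in Lemma~\ref{lem-disk}. This gives a field $\Phi_\gamma$ independent of $\Gamma_\gamma$, and i.i.d.\ fields $\Phi^j_\gamma$ independent of the bridge. Write $\mu_\gamma$ and $\mu_\gamma^j$ for their area measures divided by $\ep$. For rational $z\in\D$, let $J_\gamma(z)$ be the index of the face containing $z$, or $\infty$ if there is no such face.

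\emph{Step 1: $J_\gamma(z)$ is tight.} The face with index $j$ has $\mu_\gamma$-mass $(Y^j_\gamma/\Lambda_\gamma)^2\mu_\gamma^j(\D)$. By Lemma~\ref{lem-disk}, the moments $\E[\mu^j_\gamma(\D)^{3/4}]$ are bounded by a constant $c$. For $\delta>0$, Markov's inequality and the bound $|Y_\gamma^N|\leq(S_\gamma/N)^{3/4}$ give
\[
\PP\Big[\sup_{j\geq N}(Y_\gamma^j)^2\mu^j_\gamma(\D)>\delta\,\Big|\,\{Y^j_\gamma\}_{j\in\N}\Big]
\leq c\,\delta^{-3/4}\sum_{j\geq N}|Y^j_\gamma|^{3/2}\leq c\,\delta^{-3/4}S_\gamma^{9/8}N^{-1/8}.
\]
By Lemmas~\ref{lem-disk} and~\ref{lem-faces}, and because $\mu_{\Phi_2}$ charges every open set, $\mu_\gamma(U_\gamma(z))$ is bounded away from zero in probability. As $S_\gamma$ is tight and $\Lambda_\gamma\to1$, we get $\lim_N\limsup_\gamma\PP[J_\gamma(z)\geq N]=0$.

\emph{Step 2: a joint limit.} Pass to a subsequence and apply the Skorokhod representation theorem. We may assume that all of the following converge a.s.: the pair $(\Phi_\gamma,\mu_\gamma)$; the maps $f_{\gamma,z}$, the signs of the faces $U_\gamma(z)$, and the indicators of the events $U_\gamma(z)=U_\gamma(z')$; the triples $(Y_\gamma^j,\Phi^j_\gamma,\mu^j_\gamma)$; and the variables $\Lambda_\gamma$ and $J_\gamma(z)$.

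In the limit we have a critical disk $(\D,\Phi)$ with area measure $\mu$, and the signed faces $U(z)$ of an independent $\Gamma_2$. We also have the Cauchy jumps $Y^j$, and i.i.d.\ critical disks $(\D,\Phi^j)$ with area measures $\mu^j$, independent of these jumps. By Lemma~\ref{lem-faces}, the limiting indices satisfy $J(z)=J(z')$ if and only if $U(z)=U(z')$. So $J$ is an injection from the faces into $\N$, and $U(z)$ has the sign of $Y^{J(z)}$.

\emph{Step 3: identifying the surfaces.} Fix $z$, and let $j=J(z)$ and $f_\gamma=f_{\gamma,z}$. For $\gamma$ close to $2$, there is a conformal automorphism $M_\gamma$ of $\D$ such that
\begin{equation}\label{eqn-match}
\Phi_\gamma\circ f_\gamma+Q\log|f_\gamma'|=\Phi^j_\gamma\circ M_\gamma+Q\log|M_\gamma'|+\frac2\gamma\log\frac{|Y^j_\gamma|}{\Lambda_\gamma},
\qquad f_\gamma^*\mu_\gamma=\Big(\frac{Y_\gamma^j}{\Lambda_\gamma}\Big)^2M_\gamma^*\mu^j_\gamma.
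\end{equation}
The second identity shows that $\mu^j_\gamma(M_\gamma(\frac12\D))$ stays bounded away from zero. The measures $\mu_\gamma^j$ converge weakly to a finite measure on the open disk, so $M_\gamma(0)$ cannot approach $\partial\D$. Thus $M_\gamma$ converges to an automorphism along a random subsequence. Taking the limit in~\eqref{eqn-match}, we find that
\[
(U(z),\Phi|_{U(z)})\sim(\D,\Phi^j+\log|Y^j|)\qquad\text{and}\qquad\mu(U(z))=(Y^j)^2\mu^j(\D).
\]

\emph{Step 4: every jump is used.} The set $\A_{-a,b}$ is independent of $\mu$ and a.s.\ misses any fixed point, so it has $\mu$-mass zero. Hence
\[
\mu(\D)=\sum_{j\in\operatorname{range}J}(Y^j)^2\mu^j(\D)\leq\sum_{j\in\N}(Y^j)^2\mu^j(\D).
\]
By Lemmas~\ref{lem-disk} and~\ref{lem-area}, the two ends of this inequality are finite and have the same law. They are therefore a.s.\ equal. All terms are positive, so $J$ is a bijection. The $j$th longest face is thus $(\D,\Phi^j+\log|Y^j|)$, with the sign of $Y^j$. This proves both statements.
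\end{proof}

\subsection{Proofs of Theorems~\ref{thm-main}, \ref{thm-lengths} and~\ref{thm-intensity}}\label{sec-iterate}

An \textbf{exploration} starts from the domain $\D$ with label $0$. At each step, every unfrozen domain $U$, with label $h$, is either frozen forever or cut. To cut it, we replace it by the complementary components of a set $\A_{-a',b'}$ of the field $\Psi|_U-h$. We add $h$ to their labels and list them by decreasing length. Let $\mcl F_n$ be generated by the genealogy, the labels and the LQG boundary lengths of the domains seen in the first $n$ steps. The choices made at step $n+1$, including the admissible pairs $(a',b')$, must be $\mcl F_n$-measurable.

\begin{prop}\label{prop-explore}
Consider an exploration which uses only pairs $(a',b')$ for which the conclusion of Theorem~\ref{thm-main} holds. Given $\mcl F_n$, the domains present after step $n$ parametrize independent critical LQG disks with their given lengths. The same is true of all the frozen domains given $\mcl F_\infty$.
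\end{prop}

Once Theorem~\ref{thm-main} is proved, the restriction on the pairs is of course void.

\begin{proof}
Let $\mcl G_n\supset\mcl F_n$ be generated by $\Phi$ and the labeled domains of the first $n$ steps. By Section~\ref{sec-tvs} and induction, given $\mcl G_n$ the fields $\Psi|_U-h$ in the current domains are independent zero-boundary GFFs. Map each current domain to $\D$ in a $\mcl G_n$-measurable way. By conformal invariance, the resulting GFFs on $\D$ are i.i.d.\ and independent of $\mcl G_n$.

Suppose that the first assertion holds for $n$. Then, given $\mcl F_n$, the current domains are independent critical LQG disks, each carrying its own independent GFF. Applying Theorem~\ref{thm-main} to each domain which is cut gives the assertion for $n+1$.

The domains frozen by step $n$ have the same conditional law given $\mcl F_m$ for every $m\geq n$. Hence they have this law given $\mcl F_\infty$. Let $n\to\infty$.
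\end{proof}

Now fix an admissible pair $(a,b)$ and consider the following exploration. A domain is frozen if its label $h$ is $-a$ or $b$. Otherwise, take $h'$ as in Theorem~\ref{thm-lengths}(ii), so that $h'-\pi<h<h'$. Cut the domain with $b'=h'-h$ and $a'=\pi-b'$.

\begin{lem}\label{lem-terminate}
Almost surely, the frozen domains of this exploration are exactly the components of $\D\setminus\A_{-a,b}$, with their labels.
\end{lem}

\begin{proof}
If $a,b<\infty$, then every frozen domain is such a component, by repeated use of (T2). If $b=\infty$, then any finite number of steps agrees with the exploration for a large finite $b$. So the same conclusion holds, by the description of $\A_{-a,\infty}$ in Section~\ref{sec-tvs}. The case $a=\infty$ is symmetric.

It remains to show that a fixed point a.s.\ ends up in a frozen domain. By (T1), its labels form a martingale. This martingale is bounded on one side, so it converges. If $h$ is at distance at least $\pi/2$ from both $-a$ and $b$, then the next step has size $\pi/2$. Otherwise the martingale is absorbed at the next step with probability at least $1/2$. So it is a.s.\ absorbed after finitely many steps.
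\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm-main}, \ref{thm-lengths} and~\ref{thm-intensity}]
By Proposition~\ref{prop-ale}, Proposition~\ref{prop-explore} applies to this exploration. Its proof and Theorem~\ref{thm-lengths}(i) show that the labeled lengths evolve as the branching process of Theorem~\ref{thm-lengths}(ii). Together with Lemma~\ref{lem-terminate}, this proves Theorem~\ref{thm-lengths}.

Next, let $k_t(x)=t/(\pi(t^2+x^2))$. By the Palm formula, the jumps of a Cauchy bridge from $0$ to $x$ of duration $t$ have intensity
\[
\frac{t}{\pi y^2}\,\frac{k_t(x-y)}{k_t(x)}\,dy=\frac{t^2+x^2}{y^2}\,k_t(x-y)\,dy.
\]
Represent a particle $(\ell,h)$ by the point $\ell e^{ih}$ on the Riemann surface of the logarithm. The sector $\{h'-\pi<\arg<h'\}$ is a half-plane. The particle is at distance $t=\ell\sin(h'-h)$ from its boundary line, and it projects to the point with coordinate $x=\ell\cos(h'-h)$ on that line. The child associated with a jump $y$ is the point with coordinate $y$. Since $t^2+x^2=\ell^2$, the intensity of the children, weighted by $(y/\ell)^2$, is $k_t(x-y)\,dy$. This is the exit distribution of Brownian motion from the half-plane.

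By conformal invariance, in the coordinates $(\log\ell,h)$ it is the exit distribution from the strip $\R\times(h'-\pi,h')$. Let $T_n$ be the successive exit times of $(B^1,B^2)$ from the strips chosen by our rule, stopped at $T$. By the strong Markov property and induction,
\[
\E\Big[\sum_{(\ell,h)\text{ present after step }n}\ell^2F(\log\ell,h)\Big]=\E\big[F(B^1_{T_n},B^2_{T_n})\big].
\]
The martingale argument of Lemma~\ref{lem-terminate} shows that $T_n=T$ for all large $n$. Restrict $F$ to $h\in\{-a,b\}$ and use monotone convergence to get~\eqref{eqn-intensity}. The two special cases follow from the formula $\E[e^{p^2T/2};B_T^2=b]=\sin(pa)/\sin(p(a+b))$ and from the Poisson kernel of a half-plane. This proves Theorem~\ref{thm-intensity}.

Taking $F=1$ shows that the squared lengths are a.s.\ summable. The lengths are a.s.\ distinct, because a.s.\ a Cauchy bridge has no two jumps of the same absolute value and no jump of a prescribed absolute value. So the components can be listed by decreasing length, and this enumeration is $\mcl F_\infty$-measurable. By Proposition~\ref{prop-explore}, the surfaces $(U_j,\Phi|_{U_j})$ are independent critical LQG disks with lengths $\ell_j$ given $\mcl F_\infty$. This conditional law depends only on $\{\ell_j\}$, which proves Theorem~\ref{thm-main}.
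\end{proof}

\subsection{Proof of Theorem~\ref{thm-three}}\label{sec-three}

The \textbf{shape} of a Jordan domain $U$ with $\overline U\subset\D$ is its orbit under the conformal automorphisms of $\D$. We will show that the surface inside a CLE$_4$ loop is not independent of the shape of the loop. The reason is that, once the shape is known, the harmonic part of the field fluctuates only half as much as it does for an LQG disk. A rule which stops according to the shape then gives the counterexample.

We first define harmonic parts in a way that works for all embeddings at once. Let $r_k=1-2^{-k}$, and let $\varrho_k$ be a smooth radial probability density supported in $\{r_k<|w|<1\}$. A distribution $\phi$ on $\D$ has \textbf{harmonic part} $H$ if $H$ is harmonic and $(\phi\circ M,\varrho_k)\to H(M(0))$ for Haar-almost every automorphism $M$ of $\D$. The harmonic part is unique, is linear in $\phi$, and commutes with every automorphism. A harmonic function is its own harmonic part. A zero-boundary GFF a.s.\ has harmonic part $0$, by Fubini's theorem and since its pairing with $\varrho_k$ has variance $O(2^{-k})$. So, up to an additive constant, a free-boundary GFF has harmonic part
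\[
H_0(w)=\re\sum_{n\geq1}\sqrt{2/n}\,(\xi_n+i\xi_n')w^n,
\]
where the $\xi_n,\xi'_n$ are i.i.d.\ standard Gaussians. Define the seminorms
\[
\|H\|_k^2=\frac{1-r_k^2}{2\pi}\int_{r_k\D}|\nabla H|^2.
\]

Call a function \textbf{tame} if it is continuous on $\overline\D$ minus finitely many boundary points and grows at most logarithmically at these points. Its harmonic part $H$ is the Poisson integral of an $L^2$ function, so a Fourier expansion gives $\|H\|_k\to0$. Brownian motion and the Bessel process grow at most linearly. Mapping the strip to $\D$, we see that the critical LQG disk has an embedding which is a free-boundary GFF plus a tame function. By conformal invariance of $\Psi$, we may take $\Phi$ to be this embedding.

\begin{lem}\label{lem-free}
Let $g$ be a deterministic harmonic function on $\D$. Almost surely, the harmonic part $H$ of every embedding into $\D$ of a critical LQG disk satisfies $\liminf_k\|H-g\|_k^2\geq7/4$.
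\end{lem}

\begin{proof}
Tame functions do not affect the lower limit, so it suffices to treat $H=H_0\circ M$ for all automorphisms $M$ simultaneously. We have
\[
\|H_0\|_k^2=(1-r_k^2)\sum_{n\geq1}r_k^{2n}(\xi_n^2+\xi_n'^2).
\]
Its mean tends to $2$, and the squares of the coefficients sum to $O(2^{-k})$. A Chernoff bound gives $\PP[\|H_0\|_k^2\leq7/4]\leq e^{-c2^k}$ for large $k$. For fixed $M$, the field $H_0\circ M$ has the law of $H_0$ modulo constants. By Anderson's inequality, the same bound holds for $H_0\circ M-g$.

In a compact set of automorphisms, take a $2^{-5k}$-net with $O(2^{15k})$ elements. By the Borel--Cantelli lemma, a.s.\ for all large $k$ we have $\|H_0\circ M-g\|_k^2>7/4$ throughout this net. The first two derivatives of $H_0$ are a.s.\ $O((1-|w|)^{-3})$. So replacing $M$ by the nearest point of the net changes the seminorm by $o(1)$. Exhausting the group by compact sets completes the proof.
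\end{proof}

\begin{lem}\label{lem-quenched}
Let $U$ be a deterministic Jordan domain with $\overline U\subset\D$, and let $f:\D\to U$ be conformal. With probability at least $1/3$, the field $\Phi\circ f$ has a harmonic part $H$ with $\liminf_k\|H\|_k^2<3/2$.
\end{lem}

\begin{proof}
The field $\Phi$ is a zero-boundary GFF on $\D$ plus a function which is continuous on $\overline U$. Since $f$ extends continuously to $\overline\D$, this function composed with $f$ is tame. By the Markov property, the restriction of the GFF to $U$ is a zero-boundary GFF on $U$ plus a harmonic function $H^U$. The covariance of $H^U$ is the difference of the Green's functions of $\D$ and $U$. Differentiating it gives
\[
\E|\nabla(H^U\circ f)(w)|^2=\frac{2}{(1-|w|^2)^2}-\frac{2|f'(w)|^2}{(1-|f(w)|^2)^2}\leq\frac{2}{(1-|w|^2)^2}.
\]
Hence $\E\|H^U\circ f\|_k^2\leq1$. Apply Fatou's lemma and Markov's inequality.
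\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-three}]
Use the notation of Theorem~\ref{thm-main} with $a=b=\pi$. The $U_j$ are then the interiors of the CLE$_4$ loops, so they are Jordan domains with closure in $\D$. Let $\mcl D_j$ be the surface $(U_j,\Phi|_{U_j})$ rescaled to unit length. Define a finite measure on pairs (shape, surface) by
\[
\mathbf Q(\cdot)=\E\Big[\sum_{j:\,h_j=\pi}\ell_j^2\,\mathbf 1\{(\operatorname{shape}(U_j),\mcl D_j)\in\cdot\,\}\Big].
\]
The automorphism group acts properly on such domains. So we can choose measurably, for each shape $s$, a conformal map $f_s$ from $\D$ onto a domain of that shape. Say that a surface is compatible with $s$ if it has an embedding into $\D$ whose harmonic part $H$ satisfies
\[
\liminf_k\big\|H-2\log|f_s'|\big\|_k^2<3/2.
\]
By Lemma~\ref{lem-free}, a critical LQG disk is a.s.\ not compatible with any fixed shape.

Now condition on $\Psi$, and let $U$ be a component with label $\pi$ and shape $s$. There is an automorphism $M$ such that $f=M\circ f_s$ maps $\D$ onto $U$. The function $\log|f'|-\log|f_s'|$ is tame. Considering the embedding $\Phi\circ f+2\log|f'|$, Lemma~\ref{lem-quenched} shows that $(U,\Phi|_U)$ is compatible with $s$ with probability at least $1/3$. So $\mathbf Q$ charges the compatible pairs.

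It follows that $\mathbf Q$ is not the product of its first marginal $\mathbf Q_1$ and the law $\mathbf P$ of the critical LQG disk. Hence there are measurable sets $\mcl E$ of shapes and $\mcl H$ of surfaces such that
\begin{equation}\label{eqn-not-product}
\mathbf Q(\mcl E\times\mcl H)\neq\mathbf Q_1(\mcl E)\,\mathbf P(\mcl H).
\end{equation}

Define $A$ as follows. Start from $\A_{-\pi,\pi}$. In each component $U$ with label $\pi$ whose shape is not in $\mcl E$, add the set $\A_{-2\pi,\pi}$ of the field $\Psi|_U-\pi$. The choice of components depends only on the labeled set $\A_{-\pi,\pi}$, so $A$ is a local set by (T1). It is connected to $\partial\D$, it is a conformally covariant function of $\Psi$, and its labels lie in $\{-\pi,\pi,2\pi\}$. By (T2) it is contained in $\A_{-\pi,2\pi}$. So its Minkowski dimension is less than $2$, which implies that it is thin \cite[Section 2]{AS}.

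The components of $\D\setminus A$ with label $\pi$ are exactly the $U_j$ with $h_j=\pi$ and shape in $\mcl E$. If they were critical LQG disks given the labeled lengths of all components of $\D\setminus A$, then the two sides of~\eqref{eqn-not-product} would be equal. So the conclusion of Theorem~\ref{thm-main} fails for $A$.
\end{proof}

\end{document}
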